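# A short derivation of the quantum KZ equations from coinvariants

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a new proof of the main theorem of Etingof and Kazhdan's paper [EK4]. To a rational, trigonometric or elliptic R-matrix they attach a Hopf algebra $F_0(R)$, which quantizes $SL_N[[t]]$. To $n$ comodules over it, placed at points $z_1,\dots,z_n$ of a curve, they attach a space of quantum conformal blocks of level $K$. A quantum Sugawara operator $Q$, applied at the $i$-th point, moves $z_i$ by $(K+N)h$. Their Theorem 5.7 says that the resulting difference connection is the quantum Knizhnik–Zamolodchikov connection of Frenkel and Reshetikhin [FR].

Our goal is to deduce this theorem directly from the antipode axiom and crossing symmetry. It is Theorem 3.3 below. As in [EK4], it covers all three R-matrices, every $N$ and $K$, and arbitrary finite-dimensional comodules, and the parameter $h$ is formal.

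The proof in [EK4] goes through the quantum double. It first shows that a bilinear form $B$ on $F_0(R)$ is nondegenerate, using a degeneration to the Yangian and Drinfeld's uniqueness theorem, and deduces that the square of the antipode is a shift. It then computes the universal R-matrix of the centrally extended double and relates $Q$ to Drinfeld's Casimir element. Finally, it constructs and computes a braiding of the infinite-dimensional local modules, finds the connection at the last point, and carries the answer to the other points by the braiding.

We need none of these steps. Two observations replace them. First, $Q$ twists the action and the coaction by an automorphism $\phi$, and there is no need to identify $\phi$. It is enough to know how $\phi$ pairs under $B$, which is what crossing symmetry tells us. Second, at any of the $n$ points, $Q$ can be written as a product of R-matrices interlaced with the action of the algebra, and a conformal block does not see that action. This is identity (3.8), whose proof consists of two cancellations. The whole argument is in Chapter 3. Chapters 1 and 2 construct the objects in the statement, so that no proposition of [EK4] has to be quoted.

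Let us describe the relation to earlier work. The objects and the theorem are those of [EK4]. The rational case with $N=2$ is due to Enriquez and Felder [EF], and our check of the exchange relations in Section 2.2 follows theirs. Abedin and Niu [AN] recently adapted the method of Etingof and Kazhdan to cotangent Yangians. These derivations, like ours and like the classical one [TUY], use invariance to move an operator from one point to the others.

The Hopf algebra computations also have predecessors. Rule (2.1) defines a twisted Yetter–Drinfeld module in the sense of Panaite and Staic [PS]. Proposition 3.1 is a comodule version of Drinfeld's computation [Dr]. Its case $\phi=1$ appears, for the inverse operator, in the work of Hajac, Khalkhali, Rangipour and Sommerhäuser [HKRS]. The cancellation in (3.8) is of the kind used there to show that the Hopf-cyclic operator has finite order.

## 1. The algebra $F_0(R)$ and its comodules

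### 1.1. R-matrices

The ground field $k$ is algebraically closed, of characteristic zero. Modules and algebras over $k[[h]]$, and their tensor products, are $h$-adically complete. The words "generated" and "spanned" are meant topologically.

Let $R(u)$ be the rational, trigonometric or elliptic R-matrix on $k^N\otimes k^N$, scaled as in [EK4, 1.1]. In the rational case it is proportional to $1-h\sigma/u$, where $\sigma$ is the flip. It is defined on a connected one-dimensional algebraic group $\Sigma$, written additively, with canonical formal parameter $u$. Its entries lie in $k(\Sigma)[[h]]$, and $R\equiv 1 \bmod h$.

Put $G=1+hk(\Sigma)[[h]]$, and write $\sim$ for equality up to a factor in $G$. We use the standard properties of $R$ (see [EK3], and [Ha] for elliptic crossing symmetry):
$$R^{12}(u-v)R^{13}(u)R^{23}(v)=R^{23}(v)R^{13}(u)R^{12}(u-v),\tag{1.1}$$
$$R^{21}(-u)^{-1}\sim R(u),\qquad (((R(u)^{-1})^{t_1})^{-1})^{t_1}\sim R(u+Nh).\tag{1.2}$$

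Call $y\in\Sigma(k[[h]])$ *regular* if the coefficients of $R$ have no pole at the reductions of $\pm y$ modulo $h$.

### 1.2. The Hopf algebra

The algebra $F(R)$ is generated by the coefficients of $N\times N$ matrix power series $T(u)^{\pm1}$, subject to
$$R^{12}(u-v)T^1(u)T^2(v)=T^2(v)T^1(u)R^{12}(u-v).\tag{1.3}$$
It is a Hopf algebra, with $\Delta T_{ij}=\sum_l T_{il}\otimes T_{lj}$, $\varepsilon(T)=1$ and $S(T)=T^{-1}$. We write $\Delta a=a_1\otimes a_2$, omitting the summation sign. For $s\in k[[h]]$, let $\theta_s$ be the Hopf automorphism $T(u)\mapsto T(u+sh)$.

The quantum determinant has the form
$$q(u)=\sum C_{i_1\dots i_N}T_{1i_1}(u+s_1h)\cdots T_{Ni_N}(u+s_Nh),\qquad s_m=m-\tfrac{N+1}2,\tag{1.4}$$
with scalar coefficients $C_{i_1\dots i_N}$. It is central and group-like, it reduces to $\det T(u)$ modulo $h$, and it acts by a scalar in the representation $T(u)\mapsto R(u+y)$. These are the standard facts on which the definition of $F_0(R)$ rests; see [Mo], [Ch], [FIR].

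**Definition.** $A=F_0(R)$ is the quotient of $F(R)$ by the relation $q(u)=1$.

Modulo $h$, the algebra $A$ is commutative and $\det T=1$. Hence $A$ is generated by the coefficients of $T(u)$ alone, and its antipode is invertible. The automorphisms $\theta_s$ descend to $A$.

### 1.3. The form $B$

By a *pairing* we mean a bilinear form $B$ on $F(R)$, with values in $k(\Sigma)[[h]]$, such that $B(1,a)=B(a,1)=\varepsilon(a)$ and
$$B(aa',b)=B(a,b_1)B(a',b_2),\qquad B(a,bb')=B(a_1,b')B(a_2,b).\tag{1.5}$$
We write $B_y(a,b)$ for $B(a,b)(y)$. For each $f\in G$ there is a unique pairing $B^f$ with
$$B^f_y(T^1(u),T^2(v))=(fR)^{12}(u-v+y)\tag{1.6}$$
(see [EK3]). Its values on monomials are products of matrices $fR$, and (1.1) makes them compatible with (1.3). In particular $B^f\equiv\varepsilon\otimes\varepsilon \bmod h$, and
$$B^f_y(\theta_sa,b)=B^f_{y+sh}(a,b)=B^f_y(a,\theta_{-s}b).\tag{1.7}$$

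**Proposition 1.1.** *There is a unique $f_0\in G$ such that $B=B^{f_0}$ satisfies $B(q(u),T(v))=1$. The form $B$ descends to $A$, has no poles at regular points, and satisfies*
$$B_y(Sa,b)=B_{-y}(b,a),\qquad B_y(S^2a,b)=B_{y+Nh}(a,b).\tag{1.8}$$

*Proof.* Put $q=q(0)$ and $(\Pi f)(y)=\prod_m f(y+s_mh)$. On logarithms, $\Pi$ acts as $\sum_m e^{s_mh\,d/dy}=N+O(h)$. So $\Pi$ is an automorphism of $G$, and $\Pi^{\pm1}$ create no new poles. By (1.4)–(1.6),
$$B^f(q,T(0))=\Pi f\cdot B^1(q,T(0)),\qquad B^f(q,q)=\Pi^2f\cdot B^1(q,q).$$
Since $B^1(q,T(0))$ is a scalar, the first formula gives the existence and uniqueness of $f_0$. It also shows that $f_0$ has no poles at regular points. Put $\bar R=f_0R$.

As $q(u)$ is group-like, $B(q(u),\cdot)$ is a character, and so equals $\varepsilon$. Thus $B(q,q)=1$. By the second formula, no other form $B^f$ has this property.

Now consider the forms
$$(a,b)\mapsto B_{-y}(Sb,a),\qquad (a,b)\mapsto B_{y-Nh}(S^2a,b).$$
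Both are pairings. We have $ST=T^{-1}$ and $(S^2T)^t=((ST)^t)^{-1}$. So their values on $(T^1(u),T^2(v))$ are
$$\bar R^{21}(v-u-y)^{-1},\qquad (((\bar R(u-v+y-Nh)^{-1})^{t_1})^{-1})^{t_1}.$$
By (1.2), each of the two is one of the forms $B^f$. Each takes the value $1$ on $(q,q)$, because $Sq=q^{-1}$. Hence both equal $B$, which proves (1.8).

The first identity in (1.8) now gives $B(\cdot,q(u))=\varepsilon$. The two kernels of $B$ are ideals by (1.5), so $B$ descends to $A$. ∎

Applying the first identity in (1.8) twice, we also get $B(Sa,Sb)=B(a,b)$.

### 1.4. Comodules

All comodules are right $A$-comodules, with coaction written $x\mapsto x_0\otimes x_1$. Finite-dimensional means free of finite rank over $k[[h]]$. For regular $y$, the first rule in (1.5) makes every comodule an $A$-module by
$$a\triangleright_y x=B_y(a,x_1)\,x_0.\tag{1.9}$$
The R-matrix of two comodules $V,W$ is
$$R_{VW}(y)(v\otimes w)=B_y(v_1,w_1)\,v_0\otimes w_0=v_0\otimes(v_1\triangleright_y w).\tag{1.10}$$
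Its inverse sends $v\otimes w$ to $v_0\otimes(Sv_1\triangleright_y w)$. So (1.8) gives
$$R_{VW}(y)^{-1}=R^{21}_{WV}(-y).\tag{1.11}$$
In particular, $\bar R(y)^{-1}=\bar R^{21}(-y)$.

## 2. Weyl modules and quantum conformal blocks

### 2.1. Weyl modules

Fix $K\in k[[h]]$. For $a\in A$ put
$$a^\pm=\theta_{\pm K/2}(a),\qquad \gamma(a)=S^{-1}(a^-).$$
The map $\gamma$ reverses products and coproducts, and $\gamma(a^+)=\gamma(a)^+=S^{-1}a$.

For a comodule $V$, let $\hat V=A\otimes V$ be the free $A$-module on $V$. Extend the coaction of $V$ to $\hat V$ by the rule
$$(ax)_0\otimes(ax)_1=a_2x_0\otimes a_3^+x_1\gamma(a_1),\tag{2.1}$$
where $a\in A$ and $x\in V$. This is a coaction: it is counital, and both of its iterates send $ax$ to
$$a_3x_0\otimes a_4^+x_1\gamma(a_2)\otimes a_5^+x_2\gamma(a_1).$$
Replacing $a$ by a product, we see that (2.1) holds for all $x\in\hat V$. We call $\hat V$ the *Weyl module* of level $K$.

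### 2.2. The global module

Let $\Sigma_n$ be the set of $\mathbf z=(z_1,\dots,z_n)$ such that $z_i-z_j$ is regular for all $i\ne j$.

**Definition.** For $\mathbf z\in\Sigma_n$, the algebra $A_{\mathbf z}=F_0(R)_{\mathbf z}$ is generated by $n$ copies of $A$, with generating matrices $T_1,\dots,T_n$. The relations between different copies are
$$\bar R^{12}(w)\,T_i^1(u)T_j^2(v)=T_j^2(v)T_i^1(u)\,\bar R^{12}(w),\qquad w=u-v+z_i-z_j.\tag{2.2}$$
Its counit is $T_i\mapsto1$.

Fix finite-dimensional comodules $V^1,\dots,V^n$, and put
$$\mathbf V=V^1\otimes\dots\otimes V^n\ \subset\ M=\hat V^1\otimes\dots\otimes\hat V^n.$$
Given $i$, write $M=M'\otimes\hat V^i\otimes M''$. Let $\triangleright$ denote the actions of $A$ on $M'$ and on $M''$ obtained by tensoring the actions $\triangleright_{z_i-z_m}$ on their factors $\hat V^m$. (An empty product is the trivial module.) Define an action $\pi_i^{\mathbf z}$ of $A$ on $M$ by
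$$\pi_i^{\mathbf z}(a)(x'\otimes x\otimes x'')=(a_1^-\triangleright x')\otimes a_2x\otimes(a_3^+\triangleright x'').\tag{2.3}$$

**Proposition 2.1.** *The actions $\pi_1^{\mathbf z},\dots,\pi_n^{\mathbf z}$ make $M$ an $A_{\mathbf z}$-module.*

*Proof.* Let $\ell_y=B_y(T(0),\cdot)$. This is an antihomomorphism from $A$ to matrices, and $\ell^1_y(T^2(v))=\bar R^{12}(y-v)$. On a Weyl module put $L(y)x=\ell_y(x_1)x_0$. We allow formal variables to be added to $y$, so that $T(u)\triangleright_y$ is $L(y+u)$. We claim that
$$\bar R^{12}(y-y')L^1(y)L^2(y')=L^2(y')L^1(y)\bar R^{12}(y-y'),\tag{2.4}$$
$$\bar R^{12}(y-v+Kh/2)L^1(y)T^2(v)=T^2(v)L^1(y)\bar R^{12}(y-v-Kh/2),\tag{2.5}$$
whenever $y$, $y'$ and $y-y'$ are regular.

For (2.4), it suffices that $\bar R^{12}(y-y')$ intertwine the antihomomorphisms $b\mapsto\ell^1_y(b_1)\ell^2_{y'}(b_2)$ and $b\mapsto\ell^2_{y'}(b_1)\ell^1_y(b_2)$. On the generators of $A$ this is (1.1). For (2.5), rewrite (2.1) as
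$$(a_2x)_0\otimes(a_2x)_1a_1^-=a_1x_0\otimes a_2^+x_1,$$
take $a=T^2(v)$, and apply $\ell^1_y$ to the second factor.

By unitarity it is enough to check (2.2) for $i<j$. Write $\pi_i^{\mathbf z}(T(u))=X_1\cdots X_n$ and $\pi_j^{\mathbf z}(T(v))=Y_1\cdots Y_n$, where $X_m$ and $Y_m$ act on $\hat V^m$. Thus $X_i=T(u)$ and $X_m=L(u+z_i-z_m\pm Kh/2)$ for $m\neq i$, with the sign of $m-i$. The matrices $Y_m$ are given in the same way.

Put $w_m=w+Kh$ for $i\le m<j$, and $w_m=w$ otherwise. Then
$$\bar R^{12}(w_{m-1})X_m^1Y_m^2=Y_m^2X_m^1\bar R^{12}(w_m).$$
Indeed, for $m\ne i,j$ this is (2.4), and for $m=j$ it is (2.5). For $m=i$ it follows by unitarity from (2.5) with the two matrix indices interchanged. Since $w_0=w_n=w$, these relations together give (2.2). ∎

### 2.3. Quantum conformal blocks

**Definition.** The space of *quantum conformal blocks* is
$$\mathcal B(\mathbf z)=\operatorname{Hom}_{A_{\mathbf z}}(M,k[[h]]).$$
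It consists of the functionals $f$ such that $f\circ\pi_j^{\mathbf z}(a)=\varepsilon(a)f$ for all $j$ and all $a\in A$.

**Proposition 2.2.** *Restriction to $\mathbf V$ is an isomorphism $\mathcal B(\mathbf z)\to\mathbf V^*$.*

*Proof.* Consider the maps given by multiplication and by the action:
$$A^{\otimes n}\otimes\mathbf V\to A_{\mathbf z}\otimes\mathbf V\to M=A^{\otimes n}\otimes\mathbf V.$$
The first is surjective, because the copies of $A$ commute modulo $h$. The composite is the identity modulo $h$, because $a\triangleright_y x\equiv\varepsilon(a)x$. Hence the composite is invertible, and both maps are bijective. So $M$ is the free $A_{\mathbf z}$-module on $\mathbf V$. ∎

### 2.4. Comparison with local dimodules

Let us check that these are the objects of [EK4, 3.3–3.5], where they are defined through an extension $\hat A_{\mathbf z}$ by central primitive elements $c_1,\dots,c_n$. In that algebra the argument of $\bar R$ in (2.2) is shifted by $-h(c_i-c_j)/2$ on the left and by $h(c_i-c_j)/2$ on the right. The coproduct is
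$$\Delta T_i(u)=T_i(u-hc_i''/2)\otimes T_i(u+hc_i'/2),\qquad c_i'=c_i\otimes1,\quad c_i''=1\otimes c_i.$$
The local dimodule $\hat V_K(z_i)$ is induced from $V$, on which $c_i=K$ and, for $j\ne i$, $c_j=0$ and $T_j(u)=L(u+z_j-z_i)$.

For these values of the central elements, the relations between different copies of $A$ are (2.4) and (2.5). So the same assignments, together with $T_i(u)=T(u)$, make $\hat V$ an $\hat A_{\mathbf z}$-module. The resulting map $\hat V_K(z_i)\to\hat V$ is bijective, by the argument of Proposition 2.2.

With the above coproduct, the dimodule axiom [EK4, (3.1)] becomes (2.1), and the action on the tensor product of local dimodules becomes (2.3). Thus $M$ and $\mathcal B(\mathbf z)$ are the spaces $M_K(\mathbf z)$ and $B_K(\mathbf z)$ of [EK4].

## 3. The quantum Knizhnik–Zamolodchikov connection

### 3.1. The Sugawara operator

Put $\kappa=K+N$ and $\phi=\gamma^2=S^{-2}\theta_{-K}$. The map $\phi$ is a Hopf automorphism of $A$. By (1.7), (1.8) and the $S$-invariance of $B$,
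$$B_y(\phi a,b)=B_{y-\kappa h}(a,b),\qquad B_y(a,\phi b)=B_{y+\kappa h}(a,b).\tag{3.1}$$

**Definition** ([EK4, (5.1)])**.** The *Sugawara operator* on $\hat V$ is
$$Qx=\gamma(x_1)x_0.\tag{3.2}$$

**Proposition 3.1.** *For $a\in A$ and $x\in\hat V$,*
$$Q(ax)=\phi(a)Qx,\qquad (Qx)_0\otimes(Qx)_1=Qx_0\otimes\phi(x_1).\tag{3.3}$$

*Proof.* Apply (2.1) and cancel the underlined products by the antipode axiom:
$$Q(ax)=\gamma\big(a_3^+x_1\gamma(a_1)\big)a_2x_0=\phi(a_1)\gamma(x_1)\,\underline{S^{-1}(a_3)a_2}\,x_0=\phi(a)Qx,$$
$$(Qx)_0\otimes(Qx)_1=\gamma(x_3)x_0\otimes\underline{S^{-1}(x_2)x_1}\,\phi(x_4)=Qx_0\otimes\phi(x_1).\qquad ∎$$

### 3.2. The connection

Let $Q_i$ be the operator $Q$ acting on the $i$-th factor of $M$. Write $\mathbf z-\kappa h\mathbf e_i$ for the result of replacing $z_i$ by $z_i-\kappa h$. This is again a point of $\Sigma_n$.

**Proposition 3.2.** *The formula $\tilde A_i(\mathbf z)f=f\circ Q_i$ defines a map*
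$$\tilde A_i(\mathbf z):\mathcal B(\mathbf z)\to\mathcal B(\mathbf z-\kappa h\mathbf e_i).$$

*Proof.* By (1.9), (3.1) and (3.3),
$$a\triangleright_yQx=Q(a\triangleright_{y+\kappa h}x),\qquad \phi(a)\triangleright_yx=a\triangleright_{y-\kappa h}x.\tag{3.4}$$
Put $\mathbf z'=\mathbf z-\kappa h\mathbf e_i$. We claim that
$$\pi_j^{\mathbf z}(a)Q_i=Q_i\pi_j^{\mathbf z'}(a)\quad(j\ne i),\qquad \pi_i^{\mathbf z}(\phi a)Q_i=Q_i\pi_i^{\mathbf z'}(a).\tag{3.5}$$
For $j\ne i$, the actions $\pi_j^{\mathbf z}$ and $\pi_j^{\mathbf z'}$ differ only in the $i$-th factor, where the first formula in (3.4) applies. For $j=i$, use $\phi(a)Q=Qa$ in the $i$-th factor and the second formula in (3.4) in the others. Since $\varepsilon\phi=\varepsilon$, the proposition follows from (3.5). ∎

By Proposition 2.2, we may regard $\tilde A_i(\mathbf z)$ as an endomorphism of $\mathbf V^*$. Its transpose is the unique endomorphism of $\mathbf V$ such that
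$$f(Q_i\mathbf v)=f(\tilde A_i(\mathbf z)^*\mathbf v),\qquad f\in\mathcal B(\mathbf z),\quad \mathbf v\in\mathbf V.\tag{3.6}$$

### 3.3. The quantum KZ equations

Write $R^{lm}(y)$ for $R_{V^lV^m}(y)$ acting on the factors $l$ and $m$ of $\mathbf V$.

**Theorem 3.3** (Etingof–Kazhdan)**.** *The maps $\tilde A_i(\mathbf z)$ are invertible. The operators $\nabla_i(\mathbf z)=(\tilde A_i(\mathbf z)^*)^{-1}$ are given by*
$$\begin{aligned}\nabla_i(\mathbf z)={}&R^{i-1,i}(z_{i-1}-z_i+\kappa h)\cdots R^{1i}(z_1-z_i+\kappa h)\\&\times R^{ni}(z_n-z_i)\cdots R^{i+1,i}(z_{i+1}-z_i).\end{aligned}\tag{3.7}$$
*They form a flat connection:*
$$\nabla_j(\mathbf z-\kappa h\mathbf e_i)\nabla_i(\mathbf z)=\nabla_i(\mathbf z-\kappa h\mathbf e_j)\nabla_j(\mathbf z).$$

*Proof.* In the notation of (2.3), we have the identity
$$x'\otimes Qx\otimes x''=\pi_i^{\mathbf z}(\gamma(x_2))\Big((\phi(x_3)\triangleright x')\otimes x_0\otimes(x_1\triangleright x'')\Big).\tag{3.8}$$
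Indeed, $\gamma(a)^-=\phi(Sa)$ and $\gamma(a)^+=S^{-1}a$. So by (2.3) the right side is
$$\big(\phi(\underline{S(x_4)x_5})\triangleright x'\big)\otimes\gamma(x_3)x_0\otimes\big(\underline{S^{-1}(x_2)x_1}\triangleright x''\big),$$
and both underlined products cancel.

Apply $f\in\mathcal B(\mathbf z)$ to (3.8). By invariance, $\pi_i^{\mathbf z}(\gamma(x_2))$ may be replaced by $\varepsilon(x_2)$. For $\mathbf v=x'\otimes x\otimes x''$ with all factors in the spaces $V^m$, comparison with (3.6) gives
$$\tilde A_i(\mathbf z)^*\mathbf v=(\phi(x_2)\triangleright x')\otimes x_0\otimes(x_1\triangleright x'').$$

Expand the coproducts in this expression. The components $x_1,\dots,x_{n-1}$ of the iterated coaction then act on the factors $i+1,\dots,n,1,\dots,i-1$, in this order. On the factor $m>i$ the action is $\triangleright_{z_i-z_m}$. On the factor $m<i$ it is $\triangleright_{z_i-z_m-\kappa h}$, by (3.4). In view of (1.10), this says that
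$$\begin{aligned}\tilde A_i(\mathbf z)^*={}&R^{i,i+1}(z_i-z_{i+1})\cdots R^{in}(z_i-z_n)\\&\times R^{i1}(z_i-z_1-\kappa h)\cdots R^{i,i-1}(z_i-z_{i-1}-\kappa h).\end{aligned}$$
By (1.11), this product is invertible, and its inverse is (3.7). Flatness follows from $Q_iQ_j=Q_jQ_i$. ∎

Consequently, a $\mathbf V$-valued function $F$ on $\Sigma_n$ is a flat section if and only if
$$F(\mathbf z-\kappa h\mathbf e_i)=\nabla_i(\mathbf z)F(\mathbf z),\qquad i=1,\dots,n,\tag{3.9}$$
with $\nabla_i$ given by (3.7). These are the quantum KZ equations, in the form [EK4, (5.26)].

**Remark.** The proofs of (3.3) and (3.8) use no property of $R$. They work for any Hopf algebra with invertible antipode and a Hopf automorphism $a\mapsto a^+$ with inverse $a\mapsto a^-$, and for arbitrary modules $M'$ and $M''$. The shift from $K$ to $K+N$ enters only through (3.1).
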